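\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}

\title[Exceptional zeros via the symmetric cube]{Exceptional zeros of $\mathrm{Sym}^2\times\mathrm{Sym}^2$ Rankin--Selberg $L$-functions via the symmetric cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ and $\pi'$ be unitary cuspidal representations of $\mathrm{GL}_2$ over a number field, and let $\chi$ be a unitary idele class character. We give a short proof of Thorner's theorem that an exceptional zero of $L(s,\mathrm{Sym}^2(\pi)\times(\mathrm{Sym}^2(\pi')\otimes\chi))$ can only come from a self-dual abelian factor. The proof rests on one lemma of Landau--Page type and quotes no earlier theorem on exceptional zeros. In the main case, we pair a cusp form on $\mathrm{GL}_6$ first with $\pi$ and then with the symmetric cube of $\pi$.
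\end{abstract}

\maketitle

\section{Introduction and statement of the main result}
\label{sec:intro}

Fix a number field $F$, and write $\fF_n$ for the set of unitary cuspidal automorphic representations of $\GL_n(\mathbb{A}_F)$. A member $\tau$ of $\fF_n$ has degree $n$, contragredient $\wt\tau$, central character $\omega_\tau$, and analytic conductor $C(\tau)\geq 3$. The trivial character is $\one$. We call $\eta\in\fF_1-\{\one\}$ a \emph{self-twist} of $\tau$ if $\tau\otimes\eta=\tau$, and we call $\pi\in\fF_2$ \emph{dihedral} if it has a self-twist.

The method of de la Vall\'ee Poussin keeps the zeros of $L(s,\tau)$ at distance $\gg_n 1/\log C(\tau)$ from $s=1$, apart from one possible real zero. A real zero this close to $1$, of a standard or a Rankin--Selberg $L$-function, is called \emph{exceptional}. Goldfeld, Hoffstein, and Lieman \cite{GHL} ruled out such zeros for the adjoint lifts of non-dihedral forms. Hoffstein and Ramakrishnan \cite{HR} and Banks \cite{Banks} did so for all of $\fF_2\cup\fF_3$. Ramakrishnan and Wang \cite{RW} studied $\GL_2\times\GL_2$, as well as $\Sym^2(\pi)\times\Sym^2(\pi)$ for self-dual $\pi$, and Luo \cite{Luo} studied $\GL_2\times\GL_3$. All of these $L$-functions are known to be automorphic. Thorner \cite{Thorner} then treated the product of two arbitrary symmetric squares, whose automorphy is open. The purpose of this paper is to give a simpler proof of his theorem.

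For $\psi\in\fF_1$, we say that $L(s,\psi)$ \emph{divides} an $L$-function if the quotient is a product of standard and Rankin--Selberg $L$-functions of unitary cuspidal representations over $F$.

\begin{theorem}[Thorner]
\label{thm:main}
There is an absolute, effectively computable constant $c_1>0$ with the following property. Let $\pi,\pi'\in\fF_2$ and $\chi\in\fF_1$, and suppose that
\[
\mathcal{L}(s)=L(s,\Sym^2(\pi)\times(\Sym^2(\pi')\otimes\chi))
\]
has a real zero $\beta\geq 1-c_1/\log(C(\pi)C(\pi')C(\chi))$.
\begin{enumerate}[(i)]
\item There is a character $\psi\in\fF_1$ with $\psi^2=\one$ such that $L(s,\psi)$ divides $\mathcal{L}(s)$ and $L(\beta,\psi)=0$.
\item If $\pi$ is not dihedral, then $\pi'$ is a twist of $\pi$.
\end{enumerate}
In particular, $\mathcal{L}(s)$ has no zero in this range when no self-dual abelian $L$-function divides it.
\end{theorem}

Here is the idea. Call two cuspidal representations \emph{partners} if their Rankin--Selberg $L$-function vanishes at $\beta$. Counting four zeros against three poles shows that a cuspidal representation has at most one partner of comparable conductor (Lemma \ref{lem:key}). Write $\mathcal{L}(s)=L(s,A\times Y)$, where $A$ is the adjoint lift of $\pi$, and let $A_3$ and $A_4$ be suitable twists of $\Sym^3(\pi)$ and $\Sym^4(\pi)$. In the main case, $A_3$ and the Kim--Shahidi product $V=\wt\pi\boxtimes Y$ are cuspidal, and
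\[
L(s,V\times\pi)=\mathcal{L}(s)L(s,Y),\qquad L(s,V\times A_3)=\mathcal{L}(s)L(s,A_4\times Y).
\]
So $V$ has the two partners $\pi$ and $A_3$, which is impossible. The same lemma settles the degenerate cases.

\begin{remarks}
\begin{enumerate}
\item The proof in \cite{Thorner} builds an Euler product of degree $324$ from fifteen $L$-functions, verifies its positivity by hand, and uses a second auxiliary product when $\pi'$ is a twist of $\pi$. It has eleven cases, several of which are closed by earlier theorems on exceptional zeros. Thorner and Zhao \cite{TZ} have since treated further families, again by cases according to polyhedral type.
\item The proof below has one auxiliary product, of the classical shape $L(s,\Pi\times\wt\Pi)$, and three nontrivial cases. It needs neither the cuspidality criterion for $\Sym^4$ nor $L(s,\Sym^4(\pi)\times\Sym^4(\pi'))$, and octahedral forms require no separate treatment. We use two lifts that the proof in \cite{Thorner} does not invoke directly. One is cyclic cubic induction. The other is the $\GL_2\times\GL_3$ product, from which Kim and Shahidi deduce the automorphy of $\Sym^3$.
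\item Since $\chi$ is arbitrary, we may twist it by $|\cdot|^{it}$. This gives the corresponding statement for zeros $\beta+it$, with $C(\chi)$ replaced by $C(\chi)(|t|+3)^{[F:\mathbb{Q}]}$.
\item Section \ref{subsec:earlier} records which parts of the argument come from earlier work.
\end{enumerate}
\end{remarks}

\section{Properties of $L$-functions and functorial lifts}
\label{sec:properties}

This section lists the standard results that we use. All cuspidal representations below have degree at most $6$, and all implied constants are absolute and effective.

\subsection{Rankin--Selberg $L$-functions}

Let $\tau\in\fF_n$ and $\tau'\in\fF_{n'}$. Let $D_F$ be the absolute discriminant of $F$, let $q_v$ be the norm of a finite place $v$, and let $\Gamma_v$ be $\Gamma_{\mathbb{R}}$ or $\Gamma_{\mathbb{C}}$ according as $v$ is real or complex. We write
\[
L(s,\tau\times\tau')=\prod_{v\nmid\infty}\prod_{j=1}^{nn'}(1-\alpha_j(v)q_v^{-s})^{-1},\qquad
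\Lambda(s)=(D_F^{nn'}N)^{s/2}L(s,\tau\times\tau')\prod_{v\mid\infty}\prod_{j=1}^{nn'}\Gamma_v(s+\mu_j(v)),
\]
where $N$ is the norm of the conductor of the pair. The analytic conductors are
\[
C(\tau\times\tau')=D_F^{nn'}N\prod_{v\mid\infty}\prod_{j=1}^{nn'}(|\mu_j(v)|+3)^{[F_v:\mathbb{R}]},\qquad C(\tau)=C(\tau\times\one)=C(\wt\tau).
\]

\begin{theorem}
\label{thm:RS}
The following statements hold.
\begin{enumerate}[(i)]
\item \cite{GS,JPSS,JS,MW} The Euler product converges absolutely for $\re(s)>1$. If $\tau'=\wt\tau\otimes|\cdot|^{it}$ with $t\in\mathbb{R}$, then $\Lambda(s)$ has simple poles at $-it$ and $1-it$ and no others. Otherwise it is entire. With its poles removed, it has order $1$. We have $\Lambda(s)=W\overline{\Lambda(1-\overline{s})}$ with $|W|=1$, and $L(s,\wt\tau\times\wt\tau')=\overline{L(\overline{s},\tau\times\tau')}$.
\item \cite{Shahidi} $L(s,\tau\times\tau')$ has no zero with $\re(s)\geq 1$.
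\item \cite{LRS,MS} $|\alpha_j(v)|\leq q_v^{35/37}$ and $\re(\mu_j(v))\geq-\frac{35}{37}$. Hence every local factor is holomorphic and nonzero for $\re(s)>\frac{35}{37}$.
\item \cite{BH}, \cite[Lemma A.1]{Wat} $\log C(\tau\times\tau')\ll\log(C(\tau)C(\tau'))$.
\end{enumerate}
\end{theorem}

Take the logarithmic derivative of the Hadamard product, as in \cite[Theorem 5.6 and Proposition 5.7]{IK}. For $0<\delta\leq 1$, part (iii) and Stirling's formula give $\frac{\Gamma_v'}{\Gamma_v}(1+\delta+\mu_j(v))\ll\log(|\mu_j(v)|+3)$, so
\begin{equation}
\label{eqn:Hadamard}
-\re\frac{L'}{L}(1+\delta,\tau\times\tau')=\re\frac{1}{\delta+it}-\sum_{\Lambda(\rho)=0}\re\frac{1}{1+\delta-\rho}+O(\log(C(\tau)C(\tau'))).
\end{equation}
The first term on the right is present only when $\tau'=\wt\tau\otimes|\cdot|^{it}$. Every term in the sum over $\rho$ is positive.

\subsection{Isobaric sums and products}

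Let $\fA_n$ be the set of isobaric sums $\Pi=\tau_1\boxplus\cdots\boxplus\tau_r$ of total degree $n$ with each $\tau_j$ unitary and cuspidal. We call the $\tau_j$ the \emph{constituents} of $\Pi$. Rankin--Selberg $L$-functions are multiplicative with respect to $\boxplus$ in each variable. By Theorem \ref{thm:RS}, $L(s,\Pi\times\wt\Pi')$ is holomorphic for $0<\re(s)<1$, and
\begin{equation}
\label{eqn:poles}
-\operatorname{ord}_{s=1}L(s,\Pi\times\wt\Pi')=\#\{(j,k)\colon \tau_j=\tau_k'\}.
\end{equation}

\begin{lemma}[{\cite[Lemma a]{HR}}]
\label{lem:positive}
For $\Pi\in\fA_n$ and $\sigma>1$, we have $-\frac{L'}{L}(\sigma,\Pi\times\wt\Pi)\geq 0$.
\end{lemma}

The operations $\boxtimes$, $\Sym^m$, and $\wedge^2$ are defined at every place by applying $\otimes$, $\Sym^m$, and $\wedge^2$ to the local Langlands parameters. Identities among them are therefore identities of linear algebra. If $\tau\boxtimes\tau'\in\fA_{nn'}$, then its $L$-function and analytic conductor are those of $\tau\times\tau'$. Thus
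\begin{equation}
\label{eqn:conductor}
\log C(\tau'')\ll\log(C(\tau)C(\tau'))\qquad\text{for each constituent $\tau''$ of $\tau\boxtimes\tau'$.}
\end{equation}

\subsection{Lifts from $\GL_2$}

For $\pi\in\fF_2$, put $\omega=\omega_\pi$ and
\[
A=\Ad(\pi)=\Sym^2(\pi)\otimes\overline{\omega},\qquad A_3=\Sym^3(\pi)\otimes\overline{\omega},\qquad A_4=\Sym^4(\pi)\otimes\overline{\omega}^2.
\]
We write $\omega'$, $A'$, and $A_4'$ for the same objects attached to $\pi'$.

\begin{theorem}
\label{thm:lifts}
Let $\pi,\pi'\in\fF_2$.
\begin{enumerate}[(i)]
\item \cite{GJ} $A\in\fA_3$, and $A$ is cuspidal if $\pi$ is not dihedral.
\item \cite[Theorem A]{KS} $\pi\boxtimes\tau\in\fA_6$ for every $\tau\in\fF_3$.
\item \cite[Theorem 6.1]{KS} $A_3\in\fA_4$, and $A_3$ is cuspidal if $A$ is cuspidal and has no self-twist.
\item \cite[Theorem B]{Kim} $A_4\in\fA_5$.
\item \cite[Theorem 4.1.2]{Ram} If $A=A'$, then $\pi'$ is a twist of $\pi$.
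\end{enumerate}
\end{theorem}

Part (v) is needed only for Theorem \ref{thm:main}(ii). Both $A$ and $A_4$ are self-dual with trivial central character, and $\wt\pi=\pi\otimes\overline{\omega}$. The Clebsch--Gordan rule gives
\begin{gather}
\wt\pi\boxtimes\pi=\one\boxplus A,\qquad \pi\boxtimes A=\pi\boxplus A_3,\qquad \wt\pi\boxtimes A_3=A\boxplus A_4,\qquad A\boxtimes A=\one\boxplus A\boxplus A_4,\label{eqn:CG}\\
\wedge^2A=A,\qquad \wedge^2A_3=(\one\boxplus A_4)\otimes\omega,\qquad A\boxtimes A_4=A_4\boxplus\wedge^2A_4.\label{eqn:wedge}
\end{gather}
The last identity is one of local parameters, and neither side is claimed to be automorphic.

\subsection{Automorphic induction}

\begin{theorem}[{\cite[Chapter 3]{AC}, \cite{Henniart}}]
\label{thm:induction}
Let $\eta\in\fF_1$ have prime order $p$, and let $K/F$ be the associated cyclic extension. For each unitary idele class character $\xi$ of $K$, there is a representation $I(\xi)\in\fA_p$ whose local parameters are those of $\mathrm{Ind}_{W_K}^{W_F}\xi$. It is either cuspidal or a sum of $p$ characters. A representation $\tau\in\fF_p$ has the self-twist $\eta$ if and only if $\tau=I(\xi)$ for some $\xi$.
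\end{theorem}

By Mackey's formula,
\begin{equation}
\label{eqn:Mackey}
I(\xi)\boxtimes I(\xi')=\mathop{\boxplus}_{g\in\mathrm{Gal}(K/F)}I(\xi\cdot(\xi'\circ g)).
\end{equation}
If $\pi=I(\xi)$ is dihedral, it follows that $A=\eta\boxplus I(\xi/(\xi\circ g))$ with $g\neq 1$. So for every $\pi\in\fF_2$, \emph{any constituent of $A$ of degree $2$ has a self-twist}.

\subsection{The twisted symmetric square}

A superscript $S$ indicates that the Euler factors at the places in $S$ are omitted.

\begin{theorem}[{\cite[Theorem 7.1]{Takeda}}]
\label{thm:Takeda}
Let $\tau\in\fF_n$ and $\psi\in\fF_1$. For every sufficiently large finite set $S$ of places, $L^S(s,\tau;\Sym^2\otimes\psi)$ is meromorphic on $\mathbb{C}$ and has no pole with $0<\re(s)<1$.
\end{theorem}

\section{Preliminaries for the proof of Theorem \ref{thm:main}}
\label{sec:prelim}

\subsection{Earlier work}
\label{subsec:earlier}

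Lemma \ref{lem:key} below is a Rankin--Selberg form of the theorem of Landau and Page. For $\tau=\one$, it is essentially \cite[Theorem A]{HR}. Its proof counts the zeros and poles of $L(s,\Pi\times\wt\Pi)$ for a sum $\Pi$ of three cuspidal representations. This is the method of \cite{GHL,HR}, and special cases of the lemma underlie much of the later literature. The sum $\tau\boxplus(\tau\otimes|\cdot|^{it})\boxplus(\tau\otimes|\cdot|^{-it})$, which produces poles off the real axis, was used by Humphries and Thorner \cite{HT}.

The closest precedent for Section \ref{sec:main} is due to Zhao \cite[Section 3.1]{Zhao}, who treats $L(s,\pi_1\times\pi_2\times\pi_3)$ with $\Pi=(\pi_1\boxtimes\pi_2)\boxplus\wt\pi_3\boxplus(\Ad(\pi_1)\boxtimes\wt\pi_3)$. For $\Sym^2\times\Sym^2$, he appeals to \cite{Thorner}. The observation that partners share their self-twists, which opens Section \ref{subsec:selftwist}, is \cite[Lemma 2.8]{Zhao} and \cite[Theorem 1.7]{TZ}, and it extends a result of Luo \cite{Luo}. The use of the symmetric square of $\Sym^3(\pi)$ in Section \ref{subsec:diagonal} goes back to Ramakrishnan and Wang \cite{RW}, and Thorner \cite{Thorner} added the twist by means of Theorem \ref{thm:Takeda}.

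The contribution here is to test a single cusp form against both $\pi$ and $\Sym^3(\pi)$. This brings the main case within reach of the classical method and lets one lemma serve in every case.

\subsection{The key lemma}

For $Q\geq 3$, let $\fF(Q)$ be the set of $\tau\in\fF_1\cup\cdots\cup\fF_6$ with $C(\tau)\leq Q$.

\begin{lemma}
\label{lem:key}
There is an absolute, effectively computable constant $c_2\in(0,\frac{1}{100})$ with the following property. If $Q\geq 3$, $1-c_2/\log Q\leq\beta<1$, and $\tau\in\fF(Q)$, then at most one $\tau'\in\fF(Q)$ satisfies $L(\beta,\tau\times\tau')=0$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in(0,\frac{1}{10})$ be a small absolute constant, and put $c_2=\varepsilon^2$ and $\delta=\varepsilon/\log Q$. Suppose that two distinct $\tau_1,\tau_2\in\fF(Q)$ have the stated property. Put $\tau_0=\wt\tau$ and
\[
L_{jk}(s)=L(s,\wt\tau_j\times\tau_k),\qquad M_{jk}=-\delta\re\frac{L_{jk}'}{L_{jk}}(1+\delta)\qquad(0\leq j,k\leq 2).
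\]
Then $L_{01}(\beta)=L_{02}(\beta)=0$ and $M_{jk}=M_{kj}$. Lemma \ref{lem:positive}, applied to $\tau_0\boxplus\tau_1\boxplus\tau_2$, shows that $\sum_{j,k}M_{jk}\geq 0$.

We bound each $M_{jk}$ by \eqref{eqn:Hadamard}, whose error term contributes $O(\varepsilon)$. Let $w(t)=\delta^2/(\delta^2+t^2)$. A pole of $L_{jk}$ at $1-it$ contributes $w(t)$. A zero at $\beta+it$ is a zero of the completed $L$-function by Theorem \ref{thm:RS}(iii). It contributes $-w(t)+O(\varepsilon)$, because
\[
\Big|\frac{\delta}{1+\delta-\beta-it}-\frac{\delta}{\delta-it}\Big|\leq\frac{1-\beta}{\delta}\leq\varepsilon.
\]
Any other zero may be discarded.

If $j<k$ and $\tau_k=\tau_j\otimes|\cdot|^{it_{jk}}$ for some real $t_{jk}$, which is then unique, put $w_{jk}=w(t_{jk})$. Otherwise put $w_{jk}=0$. The polar contribution is then $1$ for $M_{jj}$ and $w_{jk}$ for $M_{jk}$. Each pole of the second kind comes with additional zeros:
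\begin{itemize}
\item If $t_{0k}$ exists, then $L_{00}(\beta+it_{0k})=L_{0k}(\beta)=0$, and $L_{kk}=L_{00}$. If $t_{01}$ and $t_{02}$ both exist, they are distinct, since $\tau_1\neq\tau_2$.
\item If $t_{12}$ exists, then $t_{12}\neq 0$ and $L_{01}(\beta+it_{12})=L_{02}(\beta)=0$.
\end{itemize}
Hence, up to errors $O(\varepsilon)$,
\begin{align*}
M_{00}&\leq 1-w_{01}-w_{02}, & M_{11}&\leq 1-w_{01}, & M_{22}&\leq 1-w_{02},\\
M_{01}&\leq w_{01}-1-w_{12}, & M_{02}&\leq w_{02}-1, & M_{12}&\leq w_{12}.
\end{align*}
Add the first row to twice the second. All the $w_{jk}$ cancel, and we obtain $0\leq 3-4+O(\varepsilon)$. This is false when $\varepsilon$ is small enough.
\end{proof}

\subsection{Reduction to a cuspidal pair}
\label{subsec:reduction}

Let $\pi,\pi',\chi$ be as in Theorem \ref{thm:main}, and put $\kappa=\chi\omega\omega'$. Then
\[
\mathcal{L}(s)=L(s,A\times(A'\otimes\kappa)).
\]

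Every representation to which we apply Lemma \ref{lem:key} is reached from $\pi,\pi',\chi$ in a bounded number of steps, each of which takes a contragredient or a constituent of an automorphic product $\tau\boxtimes\tau'$. Indeed, a twist is such a product, $\omega$ occurs in $\pi\boxtimes\pi$, and $\one$, $A$, and $A_3$ occur in \eqref{eqn:CG}. A self-twist of $\tau\in\fF_2\cup\fF_3$ occurs in $\tau\boxtimes\wt\tau$ by Theorem \ref{thm:induction} and \eqref{eqn:Mackey}. By \eqref{eqn:conductor}, there is therefore an absolute effective constant $c_3\geq 1$ such that all of these representations lie in $\fF(Q)$, where
\[
Q=(C(\pi)C(\pi')C(\chi))^{c_3}.
\]

Take $c_1=c_2/c_3$, and let $\beta$ be a zero as in Theorem \ref{thm:main}. By Theorem \ref{thm:RS}(ii), we have $\frac{99}{100}<1-c_2/\log Q\leq\beta<1$. Call $\tau,\tau'\in\fF(Q)$ \emph{partners} if $L(\beta,\tau\times\tau')=0$. This relation is symmetric, and Lemma \ref{lem:key} says that \emph{no representation has two distinct partners}. Rankin--Selberg $L$-functions are holomorphic at $\beta$, so a product of them vanishes at $\beta$ exactly when one of its factors does.

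\begin{proposition}
\label{prop:pair}
Let $X$ be a constituent of $A$, and let $Y$ be a constituent of $A'\otimes\kappa$. If $X$ and $Y$ are partners, then $X\boxtimes Y$ is an isobaric sum of unitary cuspidal representations, one of which is a character $\psi$ with $L(\beta,\psi)=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} from Proposition \ref{prop:pair}]
Since $\mathcal{L}(\beta)=0$, some such $X$ and $Y$ are partners. Let $\psi$ be the character given by the proposition. Then $L(s,\psi)$ divides $L(s,X\times Y)$, and so it divides $\mathcal{L}(s)$. As $\beta$ is real, both $\psi$ and $\overline\psi$ are partners of $\one$. Hence $\psi=\overline\psi$, which proves (i).

If $\pi$ is not dihedral, then $X=A$. Since $\one$ is a constituent of $A\boxtimes(Y\otimes\overline\psi)$, \eqref{eqn:poles} gives $Y\otimes\overline\psi=A$. So $A'=A\otimes\lambda$ with $\lambda=\psi\overline\kappa$. Comparing central characters gives $\lambda^3=\one$, and self-duality gives $A\otimes\lambda^2=A$. Thus $A'=A\otimes\lambda^4=A$, and (ii) follows from Theorem \ref{thm:lifts}(v).
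\end{proof}

It remains to prove the proposition. Interchanging $\pi$ and $\pi'$ and replacing $(X,Y)$ by $(Y\otimes\overline\kappa,X\otimes\kappa)$ leaves $X\boxtimes Y$ unchanged, so we may assume that $\deg X\geq\deg Y$. If $\deg X=1$, we take $\psi=XY$. Constituents of degree $2$ have self-twists, so three cases are left.
\begin{enumerate}[(a)]
\item $X=A$ has no self-twist, and either $Y$ is a character or $Y=A'\otimes\kappa$ with $A'\neq A$.
\item $X=A$ has no self-twist, and $Y=A\otimes\kappa$.
\item $X$ or $Y$ has a self-twist.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}: the main case}
\label{sec:main}

We show that case (a) does not occur. The first lemma is a special case of the cuspidality criterion of Ramakrishnan and Wang \cite{RW2}. We give a direct proof, by an exterior square computation in the spirit of \cite{KS2}.

\begin{lemma}
\label{lem:cuspidal}
If $A$ and $A'$ are cuspidal and distinct, then $\wt\pi\boxtimes A'$ is cuspidal.
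\end{lemma}

\begin{proof}
Let $U=\wt\pi\boxtimes A'$, which lies in $\fA_6$ by Theorem \ref{thm:lifts}(ii). By \eqref{eqn:CG},
\[
L(s,U\times\wt U)=L(s,A'\times A')\,L(s,A\times(\one\boxplus A'\boxplus A_4')).
\]
If $U$ is not cuspidal, then the pole at $s=1$ has order at least $2$. By \eqref{eqn:poles}, this forces $A_4'=A\boxplus\nu$ for some $\nu\in\fA_2$. Comparing central characters gives $\wedge^2\nu=\one$, so $\wedge^2A_4'=A\boxplus(A\boxtimes\nu)\boxplus\one$. Now \eqref{eqn:wedge} yields
\[
L(s,A'\times A_4')=L(s,A_4')\,L(s,A)\,L(s,A\times\nu)\,\zeta_F(s),
\]
which has a pole at $s=1$. So $A'$ is a constituent of $A_4'=A\boxplus\nu$. It has degree $3$, so $A'=A$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:main}
Suppose that $A$ is cuspidal and has no self-twist. Let $Y$ be $\kappa$, or a constituent of $A'\otimes\kappa$ of degree $1$, or $A'\otimes\kappa$ with $A'$ cuspidal and different from $A$. Then $L(\beta,A\times Y)\neq 0$.
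\end{lemma}

\begin{proof}
The representation $V=\wt\pi\boxtimes Y$ is cuspidal. This is clear if $Y$ is a character, and it follows from Lemma \ref{lem:cuspidal} otherwise. Also, $A_3$ is cuspidal by Theorem \ref{thm:lifts}(iii). By \eqref{eqn:CG},
\[
L(s,V\times\pi)=L(s,A\times Y)\,L(s,Y),\qquad L(s,V\times A_3)=L(s,A\times Y)\,L(s,A_4\times Y).
\]
The last factor is holomorphic at $\beta$ because $A_4\in\fA_5$. If $L(\beta,A\times Y)=0$, then $\pi$ and $A_3$ are distinct partners of $V$, contrary to Lemma \ref{lem:key}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the two remaining cases}
\label{sec:remaining}

\subsection{Case (b): equal adjoint lifts}
\label{subsec:diagonal}

By \eqref{eqn:CG},
\[
X\boxtimes Y=\kappa\boxplus(A\otimes\kappa)\boxplus(A_4\otimes\kappa).
\]
Lemma \ref{lem:main} shows that $L(\beta,A\otimes\kappa)\neq 0$. Suppose that $L(\beta,A_4\otimes\kappa)=0$, and consider the cuspidal representation $V=A_3\otimes\overline\omega\kappa$. For a large finite set $S$ of places, \eqref{eqn:CG} and \eqref{eqn:wedge} give
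\begin{align*}
L(s,V\times\pi)&=L(s,A_4\otimes\kappa)\,L(s,A\otimes\kappa),\\
L^S(s,V\times A_3)&=L^S(s,A_4\otimes\kappa)\,L^S(s,\kappa)\,L^S(s,A_3;\Sym^2\otimes\overline\omega\kappa).
\end{align*}
The last factor is holomorphic at $\beta$ by Theorem \ref{thm:Takeda}. By Theorem \ref{thm:RS}(iii), omitting Euler factors does not change the order at $\beta$ of the other functions. So $\pi$ and $A_3$ are again distinct partners of $V$, which is impossible. Therefore $L(\beta,\kappa)=0$, and we take $\psi=\kappa$.

\subsection{Case (c): a self-twist}
\label{subsec:selftwist}

The argument is symmetric in $X$ and $Y$, so suppose that $X$ has a self-twist $\eta$. Comparing central characters, we see that $\eta$ has order $p=\deg X\in\{2,3\}$. Since
\[
L(s,X\times(Y\otimes\eta))=L(s,(X\otimes\eta)\times Y)=L(s,X\times Y),
\]
both $Y$ and $Y\otimes\eta$ are partners of $X$. Hence $Y\otimes\eta=Y$, and so $\deg Y=p$ as well.

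By Theorem \ref{thm:induction}, $X$ and $Y$ are both induced from the field attached to $\eta$. By \eqref{eqn:Mackey}, $X\boxtimes Y$ is then a sum of representations $I(\xi)$. Thus $X\boxtimes Y\in\fA_{p^2}$, and each of its constituents either is a character or has the self-twist $\eta$. Some constituent $\psi$ satisfies $L(\beta,\psi)=0$. If $\psi\otimes\eta=\psi$, then $\one$ and $\eta$ are distinct partners of $\psi$, which is impossible. So $\psi$ is a character.

This proves Proposition \ref{prop:pair}, and with it Theorem \ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{AC} J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, Princeton Univ. Press, 1989.

\bibitem{Banks} W.~D. Banks, Twisted symmetric-square $L$-functions and the nonexistence of Siegel zeros on $\GL(3)$, \emph{Duke Math. J.} 87 (1997), 343--353.

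\bibitem{BH} C.~J. Bushnell and G.~Henniart, An upper bound on conductors for pairs, \emph{J. Number Theory} 65 (1997), 183--196.

\bibitem{GJ} S.~Gelbart and H.~Jacquet, A relation between automorphic representations of $\GL(2)$ and $\GL(3)$, \emph{Ann. Sci. \'Ecole Norm. Sup.} 11 (1978), 471--542.

\bibitem{GS} S.~Gelbart and F.~Shahidi, Boundedness of automorphic $L$-functions in vertical strips, \emph{J. Amer. Math. Soc.} 14 (2001), 79--107.

\bibitem{GHL} D.~Goldfeld, J.~Hoffstein, and D.~Lieman, An effective zero-free region, appendix to J.~Hoffstein and P.~Lockhart, Coefficients of Maass forms and the Siegel zero, \emph{Ann. of Math.} 140 (1994), 161--181.

\bibitem{Henniart} G.~Henniart, Induction automorphe globale pour les corps de nombres, \emph{Bull. Soc. Math. France} 140 (2012), 1--17.

\bibitem{HR} J.~Hoffstein and D.~Ramakrishnan, Siegel zeros and cusp forms, \emph{Int. Math. Res. Not.} (1995), no.~6, 279--308.

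\bibitem{HT} P.~Humphries and J.~Thorner, Towards a $\GL_n$ variant of the Hoheisel phenomenon, \emph{Trans. Amer. Math. Soc.} 375 (2022), 1801--1824.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{JPSS} H.~Jacquet, I.~I. Piatetski-Shapiro, and J.~A. Shalika, Rankin--Selberg convolutions, \emph{Amer. J. Math.} 105 (1983), 367--464.

\bibitem{JS} H.~Jacquet and J.~A. Shalika, On Euler products and the classification of automorphic representations I, II, \emph{Amer. J. Math.} 103 (1981), 499--558, 777--815.

\bibitem{Kim} H.~H. Kim, Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$, \emph{J. Amer. Math. Soc.} 16 (2003), 139--183.

\bibitem{KS} H.~H. Kim and F.~Shahidi, Functorial products for $\GL_2\times\GL_3$ and the symmetric cube for $\GL_2$, with an appendix by C.~J. Bushnell and G.~Henniart, \emph{Ann. of Math.} 155 (2002), 837--893.

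\bibitem{KS2} H.~H. Kim and F.~Shahidi, Cuspidality of symmetric powers with applications, \emph{Duke Math. J.} 112 (2002), 177--197.

\bibitem{Luo} W.~Luo, Non-existence of Siegel zeros for cuspidal functorial products on $\GL(2)\times\GL(3)$, \emph{Proc. Amer. Math. Soc.} 151 (2023).

\bibitem{LRS} W.~Luo, Z.~Rudnick, and P.~Sarnak, On the generalized Ramanujan conjecture for $\GL(n)$, \emph{Proc. Sympos. Pure Math.} 66, Part 2 (1999), 301--310.

\bibitem{MW} C.~M{\oe}glin and J.-L. Waldspurger, Le spectre r\'esiduel de $\GL(n)$, \emph{Ann. Sci. \'Ecole Norm. Sup.} 22 (1989), 605--674.

\bibitem{MS} W.~M\"uller and B.~Speh, Absolute convergence of the spectral side of the Arthur trace formula for $\GL_n$, \emph{Geom. Funct. Anal.} 14 (2004), 58--93.

\bibitem{Ram} D.~Ramakrishnan, Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\mathrm{SL}(2)$, \emph{Ann. of Math.} 152 (2000), 45--111.

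\bibitem{RW} D.~Ramakrishnan and S.~Wang, On the exceptional zeros of Rankin--Selberg $L$-functions, \emph{Compositio Math.} 135 (2003), 211--244.

\bibitem{RW2} D.~Ramakrishnan and S.~Wang, A cuspidality criterion for the functorial product on $\GL(2)\times\GL(3)$ with a cohomological application, \emph{Int. Math. Res. Not.} (2004), no.~27, 1355--1394.

\bibitem{Shahidi} F.~Shahidi, On certain $L$-functions, \emph{Amer. J. Math.} 103 (1981), 297--355.

\bibitem{Takeda} S.~Takeda, On a certain metaplectic Eisenstein series and the twisted symmetric square $L$-function, \emph{Math. Z.} 281 (2015), 103--157.

\bibitem{Thorner} J.~Thorner, Exceptional zeros of $\GL_3\times\GL_3$ Rankin--Selberg $L$-functions, arXiv:2508.09984 (2025).

\bibitem{TZ} J.~Thorner and S.~Zhao, Landau--Siegel zeros of Rankin--Selberg $L$-functions, arXiv:2601.04189 (2026).

\bibitem{Wat} N.~Wattanawanichkul, A metric approach to zero-free regions for $L$-functions, preprint (2025).

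\bibitem{Zhao} S.~Zhao, Landau--Siegel zeros of triple product $L$-functions, arXiv:2508.06423 (2025).

\end{thebibliography}

\end{document}
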